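\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{paralist}

\title{The local Specht problem for Lie algebras of derived length three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{stepx}{Step}
\newenvironment{step}[1]{\renewcommand\thestepx{#1}\stepx}{\endstepx}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\pr}{pr}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\fg}{\mathfrak{g}}
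\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fV}{\mathfrak{V}}
\renewcommand{\paragraph}[1]{\bigskip \noindent {\bf #1}}

\begin{document}

\maketitle

\vspace{-36pt}
\begin{abstract}
\noindent
Over a field of characteristic $0$, we prove that any system of Lie identities in finitely many variables is equivalent, on solvable Lie algebras of derived length three, to a finite subsystem. This settles the local form of Specht's problem in that derived length. More generally, we prove it for nilpotent-by-abelian-by-nilpotent Lie algebras, which extends Krasilnikov's theorem on Lie algebras with nilpotent commutator ideal.
\end{abstract}

\section{Introduction}

Fix a field $\bk$ of characteristic $0$. A {\em variety} of Lie algebras is the class of all Lie algebras over $\bk$ satisfying some set of polynomial identities. Specht's problem asks whether finitely many identities always suffice to define a variety. For associative algebras the answer is yes, by a theorem of Kemer \cite{Kemer}. For Lie algebras in positive characteristic it is no, by examples of Vaughan-Lee \cite{VaughanLee} and Drensky \cite{Drensky}. For Lie algebras in characteristic $0$ it is a long-standing open problem. See \cite{DrenskySurvey} for a survey of finite basis problems.

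\paragraph{Solvable varieties.}
Write $\gamma_1(L) = L$ and $\gamma_{j+1}(L) = [L,\gamma_j(L)]$, and let $L' = [L,L]$. Let $\fA$ be the variety of abelian Lie algebras and let $\fN_c$ be the variety defined by $\gamma_{c+1}(L) = 0$. The product $\fV_1 \fV_2$ consists of the Lie algebras having an ideal in $\fV_1$ with quotient in $\fV_2$. Thus $\fA^{\ell}$ consists of the solvable Lie algebras of derived length at most $\ell$.

A variety $\fV$ has the {\em Specht property} if every set of identities is equivalent, on algebras in $\fV$, to a finite subset. Extending work of Bryant--Vaughan-Lee \cite{BryantVaughanLee}, Krasilnikov \cite{Krasilnikov} proved this for $\fN_c\fA$, which contains $\fA^2$. Volichenko \cite{Volichenko} proved it for $\fA\fN_2$. In another direction, Iltyakov \cite{Iltyakov} proved that the identities of a finite-dimensional Lie algebra have a finite basis.

\paragraph{The local problem.}
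Say that $\fV$ has the {\em local Specht property} if for each $d$, every set of identities in the variables $x_1,\ldots,x_d$ is equivalent on $\fV$ to a finite subset. Belov \cite{Belov} proved the analogous property for associative rings, while Adian \cite{Adian} showed that it fails for groups.

For Lie algebras the local problem contains the original one. Indeed, let $F$ be the free Lie algebra of rank $2$. By the Shirshov--Witt theorem, $F'$ is free of countably infinite rank. The ideal of $F'$ generated by the values of a set of identities is stable under all endomorphisms and derivations of $F'$, so it is a fully invariant ideal of $F$. A strictly decreasing chain of subvarieties of $\fV$ therefore gives a strictly decreasing chain of subvarieties of $\fV\fA$ cut out by identities in two variables. In other words,
\begin{equation}
\label{eqn:ladder}
\text{$\fV\fA$ has the local Specht property} \quad \Longrightarrow \quad \text{$\fV$ has the Specht property}.
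\end{equation}
The solvable cases of the two problems thus form a single sequence of statements, each implying the previous one: Specht for $\fA^2$, local Specht for $\fA^3$, Specht for $\fA^3$, local Specht for $\fA^4$, and so on.

\paragraph{Main theorem.}
To our knowledge, only the first statement in this sequence was known. We prove the second, in a form that allows arbitrary nilpotent layers at both ends.

\begin{maintheorem}
\label{maintheorem:local}
For all $b,c \geq 1$, the variety $\fN_c\fA\fN_b$ has the local Specht property. In particular, so does the variety of solvable Lie algebras of derived length at most three.
\end{maintheorem}

\begin{remark}
We do not solve Specht's problem in general, and we do not prove the full Specht property for $\fA^3$.
\end{remark}

\begin{remark}
By \eqref{eqn:ladder}, the case of Theorem \ref{maintheorem:local} with $b=1$ and two variables already contains Krasilnikov's theorem. The argument for \eqref{eqn:ladder} works over any infinite field, and Vaughan-Lee's example \cite{VaughanLee} lies in $\fN_2\fA$. It follows that Theorem \ref{maintheorem:local} is false over infinite fields of characteristic $2$.
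\end{remark}

\begin{remark}
Finitely generated Lie algebras in $\fN_c\fA$, in $\fA\fN_2$, or in the variety of a finite-dimensional algebra have polynomial growth. The free algebras of $\fA^3$ of finite rank at least $2$ grow faster than any polynomial \cite{Petrogradsky}.
\end{remark}

\paragraph{Identities in a hook.}
We can also handle many systems that use unboundedly many variables. Let $P_n$ be the space of multilinear Lie polynomials in $x_1,\ldots,x_n$, regarded as a representation of the symmetric group $\fS_n$. Say that $f \in P_n$ {\em lies in the $(d,e)$-hook} if every irreducible constituent of $\bk[\fS_n] f$ is indexed by a partition $\lambda$ with $\lambda_{d+1} \leq e$. For instance, this holds if the variables can be divided into $d$ sets in which $f$ is symmetric and $e$ sets in which $f$ is alternating.

\begin{maintheorem}
\label{maintheorem:hook}
Fix $b,c \geq 1$ and $d,e \geq 0$. Every set of multilinear identities lying in the $(d,e)$-hook is equivalent on $\fN_c\fA\fN_b$ to a finite subset.
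\end{maintheorem}

\paragraph{Verbal ideals.}
Both theorems follow from a chain condition for Lie superalgebras. If $L$ is a Lie superalgebra, then each $f \in P_n$ defines a linear map $L^{\otimes n} \rightarrow L$, with the Koszul sign rule used whenever arguments are permuted. For a set $\Sigma$ of multilinear Lie polynomials, let $\Sigma(L)$ be the ideal generated by the images of these maps for $f \in \Sigma$. Such ideals are called {\em verbal}. We abbreviate ``ascending chain condition'' to ACC.

\begin{maintheorem}
\label{maintheorem:acc}
Let $L$ be a finitely generated Lie superalgebra with an ideal $J$ of finite codimension such that $[J,J]$ is nilpotent. Then $L$ satisfies the ACC on verbal ideals.
\end{maintheorem}

\paragraph{Ideas from proof.}
The nilpotent ideal $[J,J]$ is built from modules over the enveloping algebra of $L/[J,J]$. That Lie algebra is usually infinite-dimensional, so the Hilbert basis theorem does not apply. We replace it with the statement that, for a suitable cover $\fq$ of $L/[J,J]$, the polynomial rings $\Sym(\fq^{\oplus m})$ are Noetherian up to the action of the derivations of $\fq$. To use this, we give up finite generation and take the whole vector space $\fq$ as a space of free generators. The leading terms of the relations of $\fq$ are then exactly the commutators. Passing to leading terms thus moves the problem into a free algebra of $\fN_c\fA$, on which the derivations of $\fq$ still act.

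Several ingredients come from earlier work. The use of Higman's lemma in finite basis problems goes back to Cohen \cite{Cohen}, and Lemma \ref{lemma:tensors} below is a form of the equivariant Hilbert basis theorem; see \cite{HillarSullivant, NagelRomer, SamSnowden}. Averaging was used to transfer such theorems to rings of invariants by Draisma \cite{Draisma} and to symmetric powers by Sam \cite{Sam}. Making substitutions act through symmetric polynomials is a standard method for studying $\fN_c\fA$, and Proposition \ref{proposition:graded} is a version of Krasilnikov's theorem in which only some linear substitutions are allowed.

\paragraph{Convention: signs and gradings.}
From now on, vector spaces and their subspaces are $\mathbb{Z}/2$-graded, and vectors and operators appearing in formulas are even or odd. Symmetric algebras, tensor products, permutations of tensor factors, and derivations all obey the sign rule. The word {\em graded} always refers to an additional grading by degree. For Theorem \ref{maintheorem:local} alone, one can take every space to be purely even.

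\paragraph{Outline.}
In \S \ref{section:reduction} we define polynomial Noetherianity and derive our theorems from two statements about it. Its formal properties are in \S \ref{section:basic}, and in \S \ref{section:modules} we establish it for modules over polynomial rings. The two statements are then proved in \S \ref{section:free}.

\section{Reduction to polynomial Noetherianity}
\label{section:reduction}

Let $V$ be a vector space and let $\fg$ be a set of linear operators on $V$. Each element of $\fg$ acts diagonally on $V^{\oplus m}$, and hence as a derivation on $\Sym(V^{\oplus m})$. We call $(V,\fg)$ {\em polynomially Noetherian} if for all $m \geq 1$, the graded $\fg$-stable ideals of $\Sym(V^{\oplus m})$ satisfy the ACC. This property is preserved when $\fg$ is enlarged.

Let $F(V)$ be the free Lie superalgebra on $V$. A {\em linear presentation} of a Lie superalgebra $\fq$ is a homomorphism $\pi\colon F(V) \rightarrow \fq$ with $\pi(V) = \fq$. One example is the {\em tautological presentation} $F(\fq) \rightarrow \fq$, which extends the identity map of the vector space $\fq$.

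\begin{theorem}
\label{theorem:summary}
The following hold.
\begin{compactitem}
\item[(a)] Let $V$ be finite-dimensional, let $R$ be the kernel of a linear presentation $F(V) \rightarrow \fn$, and set $\fq = F(V)/[R,R]$. Then $(\fq,\Der(\fq))$ is polynomially Noetherian.
\item[(b)] Let $\fq$ be a Lie superalgebra such that $(\fq,\Der(\fq))$ is polynomially Noetherian, and let $K$ be the kernel of its tautological presentation. For all $c \geq 1$, the algebra $F(\fq)/\gamma_{c+1}(K)$ satisfies the ACC on verbal ideals.
\end{compactitem}
\end{theorem}

We prove this in \S \ref{section:proofs}. We will use two immediate properties of verbal ideals: they are stable under derivations, and a surjection $L_1 \rightarrow L_2$ takes $\Sigma(L_1)$ onto $\Sigma(L_2)$. Any increasing chain of verbal ideals can be defined by an increasing chain of sets $\Sigma$, so the ACC on verbal ideals passes to quotients.

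\begin{proof}[Proof of Theorem \ref{maintheorem:acc}, assuming Theorem \ref{theorem:summary}]
Choose $c \geq 1$ with $\gamma_{c+1}([J,J]) = 0$. Choose a finite-dimensional subspace $V \subset L$ that generates $L$ and surjects onto $L/J$. Then $F(V) \rightarrow L/J$ is a linear presentation. Let $R$ be its kernel, and set
\[\fq = F(V)/[R,R] \quad \text{and} \quad \widehat{L} = F(V)/\gamma_{c+1}([R,R]).\]
The surjection $F(V) \rightarrow L$ takes $R$ into $J$, so $L$ is a quotient of $\widehat{L}$.

Since $[R,R] \subset F(V)'$, the space $V$ injects into both $\widehat{L}$ and $\fq$. We can thus choose an even linear section $\fq \rightarrow \widehat{L}$ of the projection that is the identity on $V$. It extends to a homomorphism $F(\fq) \rightarrow \widehat{L}$, which is surjective because its image contains $V$. This homomorphism takes the kernel $K$ of the tautological presentation into the image of $[R,R]$, so it kills $\gamma_{c+1}(K)$. Hence $L$ is a quotient of $F(\fq)/\gamma_{c+1}(K)$, and the two parts of Theorem \ref{theorem:summary} give the result.
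\end{proof}

\begin{proof}[Proof of Theorems \ref{maintheorem:local} and \ref{maintheorem:hook}]
Let $\Sigma$ be a set of multilinear polynomials in the $(d,e)$-hook, let $V$ have dimension $(d|e)$, and let $F = F(V)$. The variety $\fN_c\fA\fN_b$ is defined by a single multilinear polynomial $w$, whose verbal ideal in $F$ is $\gamma_{c+1}([\gamma_{b+1}(F),\gamma_{b+1}(F)])$. Let $L$ be the quotient of $F$ by this ideal. Theorem \ref{maintheorem:acc} applies to $L$ with $J = \gamma_{b+1}(L)$, so there is a finite subset $\Sigma_0 \subset \Sigma$ with $\Sigma_0(L) = \Sigma(L)$.

Let $T_n \subset U_n \subset P_n$ be the spaces of multilinear consequences of $\Sigma_0 \cup \{w\}$ and of $\Sigma \cup \{w\}$, respectively. For a representation $X$ of $\fS_n$, write $X(V) = (X \otimes V^{\otimes n})_{\fS_n}$. This is an exact functor of $X$. The degree $n$ part of $F$ is $P_n(V)$, and the degree $n$ parts of the two verbal ideals are $T_n(V)$ and $U_n(V)$. These are equal, so $(U_n/T_n)(V) = 0$.

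By the hook theorem of Berele--Regev \cite{BereleRegev}, the irreducible representation indexed by $\lambda$ occurs in $V^{\otimes n}$ if and only if $\lambda_{d+1} \leq e$. Thus $U_n/T_n$ has no constituent in the $(d,e)$-hook. For $f \in \Sigma \cap P_n$, the image of $\bk[\fS_n]f$ in $U_n/T_n$ must therefore vanish, so $f \in T_n$. This proves Theorem \ref{maintheorem:hook}.

An identity in $d$ variables is equivalent to the complete linearizations of its multihomogeneous components. Each of these is fixed by a Young subgroup with at most $d$ blocks, so by Young's rule it lies in the $(d,0)$-hook. Theorem \ref{maintheorem:local} follows.
\end{proof}

\section{Polynomial Noetherianity: basic properties}
\label{section:basic}

We will repeatedly use the following fact. Suppose a vector space has an increasing filtration that is exhaustive and bounded below. If $X \subset Y$ are subspaces with $\gr X = \gr Y$, then $X = Y$. This is proved by induction on the filtration degree.

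\paragraph{Quotients and filtrations.}
The first lemma lets us simplify both the space and the operators.

\begin{lemma}
\label{lemma:filter}
Let $\fg$ be a set of operators on $V$.
\begin{compactitem}
\item[(i)] If $(V,\fg)$ is polynomially Noetherian and $W \subset V$ is $\fg$-stable, then $(V/W,\fg)$ is polynomially Noetherian.
\item[(ii)] Let $0 = V_0 \subset V_1 \subset \cdots$ be an exhaustive filtration. Suppose that for each $\delta \in \fg$ we are given $\ell(\delta) \geq 0$ with $\delta(V_i) \subset V_{i+\ell(\delta)}$ for all $i$. Let $\gr \fg$ be the set of induced operators, of degrees $\ell(\delta)$, on $\gr V$. If $(\gr V,\gr \fg)$ is polynomially Noetherian, then so is $(V,\fg)$.
\end{compactitem}
\end{lemma}
\begin{proof}
For (i), take preimages of ideals. For (ii), filter $\Sym(V^{\oplus m})$ multiplicatively. Choosing a splitting of the filtration of $V$ shows that the associated graded algebra is $\Sym((\gr V)^{\oplus m})$. If $I$ is a graded $\fg$-stable ideal, then $\gr I$ is an ideal that is graded by symmetric degree and stable under $\gr \fg$. Distinct nested ideals have distinct associated graded ideals, so the ACC lifts.
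\end{proof}

\paragraph{Power sums.}
Let $S$ be a supercommutative algebra and let $j \geq 1$. For $s \in S$, let $s^{(i)} \in S^{\otimes j}$ be the tensor with $s$ in position $i$ and $1$ elsewhere. Set
\[p(s) = s^{(1)} + \cdots + s^{(j)}.\]
The following is classical.

\begin{lemma}
\label{lemma:powersums}
The elements $p(s)$ generate the algebra $(S^{\otimes j})^{\fS_j}$.
\end{lemma}
\begin{proof}
For $r \leq j$, let $\langle s_1,\ldots,s_r \rangle$ be the sum of the products $s_1^{(i_1)} \cdots s_r^{(i_r)}$ over all tuples of distinct indices. By averaging, these elements with $r=j$ span the invariants. We have $\langle s \rangle = p(s)$ and
\[p(s_1) \langle s_2,\ldots,s_r \rangle = \langle s_1,\ldots,s_r \rangle + \sum_{i=2}^r \pm \langle s_2,\ldots,s_1s_i,\ldots,s_r \rangle.\]
The lemma follows by induction on $r$.
\end{proof}

\paragraph{Modules over the power sums.}
Derivations of a Lie algebra will give us access to the $p(s)$, but not to the individual $s^{(i)}$. The next lemma says that this is enough.

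\begin{lemma}
\label{lemma:invariants}
Let $(V,\fg)$ be polynomially Noetherian, let $S = \Sym(V)$, and let $j \geq 1$ and $r \geq 0$. Let $\fg$ act on $E = S^{\otimes j} \otimes V^{\otimes r}$ by the Leibniz rule. Then the graded subspaces of $E$ that are stable under $\fg$ and under multiplication by all $p(s)$ satisfy the ACC.
\end{lemma}
\begin{proof}
Set $A = S^{\otimes j} = \Sym(V^{\oplus j})$ and $\Gamma = \fS_j$.

\begin{step}{1}
The graded $\fg$-stable $A$-submodules of $E$ satisfy the ACC.
\end{step}

Identify $E$ with the part of $\Sym(V^{\oplus j} \oplus V^{\oplus r})$ that has degree $1$ in each of the last $r$ copies of $V$. A graded $\fg$-stable $A$-submodule $N \subset E$ generates a graded $\fg$-stable ideal whose intersection with $E$ is $N$. These ideals satisfy the ACC by hypothesis.

\begin{step}{2}
The graded $\fg$-stable $A^{\Gamma}$-submodules of $E$ satisfy the ACC.
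\end{step}

Let $\Gamma$ act on $E = A \otimes V^{\otimes r}$ through its action on $A$. This commutes with $\fg$. Set $\widetilde{E} = E \otimes \bk[\Gamma]$, with $A$ and $\fg$ acting on the first factor and $\Gamma$ acting diagonally. As a module over $A$ and $\fg$, this is a finite direct sum of copies of $E$, so it inherits the ACC from Step 1. The map
\[\iota\colon E \longrightarrow \widetilde{E}^{\Gamma}, \qquad \iota(x) = \sum_{g \in \Gamma} gx \otimes g\]
is injective and commutes with $A^{\Gamma}$ and $\fg$.

If $N \subset E$ is a graded $\fg$-stable $A^{\Gamma}$-submodule, then $A \cdot \iota(N)$ is a graded $\fg$-stable $A$-submodule of $\widetilde{E}$. Averaging over $\Gamma$ takes $a \cdot \iota(x)$ to $\iota(\overline{a}x)$, where $\overline{a} \in A^{\Gamma}$ is the average of $a$. It thus takes $A \cdot \iota(N)$ onto $\iota(N)$. The order-preserving map $N \mapsto A \cdot \iota(N)$ is therefore injective, which proves this step.

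\medskip
By Lemma \ref{lemma:powersums}, Step 2 is the assertion of the lemma.
\end{proof}

\section{Polynomial Noetherianity: modules over polynomial rings}
\label{section:modules}

Throughout this section, $B = \bk[t_1,\ldots,t_r]$ is a polynomial ring in even variables. We first prove a chain condition for tensor powers of a $B$-module, and then transfer it to symmetric powers.

\subsection{Well partial orders and tensor powers}

A partial order $\preceq$ is a {\em well partial order} if every infinite sequence $u_1,u_2,\ldots$ has terms $u_i \preceq u_j$ with $i<j$. In that case the upward closed subsets satisfy the ACC. Dickson's lemma says that divisibility is a well partial order on the monomials of $B$.

For a poset $\Omega$, let $\Omega^{\ast}$ be the set of finite words in $\Omega$. Write $a_1 \cdots a_n \preceq a'_1 \cdots a'_m$ if there are indices $i_1 < \cdots < i_n$ with $a_h \preceq a'_{i_h}$ for all $h$. Higman's lemma \cite{Higman} says that if $\Omega$ is well partially ordered, then so is $\Omega^{\ast}$.

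Let $V$ be a $B$-module. A {\em tensor system} in $V$ is a sequence of subspaces $X_n \subset V^{\otimes n}$ for $n \geq 0$ such that $X_n$ is stable under $B^{\otimes n}$ and $\fS_n$, and $X_n \otimes V \subset X_{n+1}$.

\begin{lemma}
\label{lemma:tensors}
If $V$ is a free $B$-module of finite rank, then its tensor systems satisfy the ACC.
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_q$ be a $B$-basis of even and odd vectors, and let $\Omega$ be the set of elements $t^{\alpha}v_i$. By Dickson's lemma, divisibility is a well partial order on $\Omega$. Also fix a well-ordering $<$ of $\Omega$ that is preserved by multiplication by each $t_i$. The words of length $n$ form a basis of $V^{\otimes n}$, which we well-order lexicographically using $<$. Each nonzero tensor then has a largest word, its {\em leading word}.

For a tensor system $X$, let $\Lambda(X) \subset \Omega^{\ast}$ be the set of leading words of its nonzero elements. We claim that $\Lambda(X)$ is upward closed. Let $u$ be the leading word of $x \in X_n$ and let $u \preceq u'$. Then $u'$ is obtained from $u$ by multiplying the letter in each position by a monomial and inserting letters in certain positions. Perform these same operations on $x$. They preserve $X$, since an insertion amounts to tensoring with a vector and permuting the factors. They take each word to a word up to sign, and they preserve strict lexicographic inequalities. The result therefore has leading word $u'$, proving the claim.

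Finally, suppose that $X \subset Y$ and $\Lambda(X) = \Lambda(Y)$. If $X_n \neq Y_n$, choose $y \in Y_n \setminus X_n$ with least leading word. Subtracting a suitable element of $X_n$ lowers that word, a contradiction. Thus $X = Y$, and Higman's lemma finishes the proof.
\end{proof}

\subsection{Symmetric powers}

\begin{proposition}
\label{proposition:modules}
Let $V$ be a finitely generated $B$-module, and let $\fg$ consist of the multiplications by monomials of positive degree. Then $(V,\fg)$ is polynomially Noetherian.
\end{proposition}
\begin{proof}
By Lemma \ref{lemma:filter}(i), we can assume that $V$ is free. Since $V^{\oplus m}$ is also free of finite rank, it is enough to treat graded $\fg$-stable ideals $I = \bigoplus I_n$ of $\Sym(V)$.

The projection $\pr\colon V^{\otimes n} \rightarrow \Sym^n(V)$ restricts to an isomorphism on $\fS_n$-invariants. Let $I_n^{\sharp}$ be the space of invariant tensors that project into $I_n$. The derivation of $\Sym(V)$ induced by a monomial $s$ corresponds under $\pr$ to multiplication by $p(s) \in B^{\otimes n}$. By Lemma \ref{lemma:powersums}, the space $I_n^{\sharp}$ is therefore a module over $(B^{\otimes n})^{\fS_n}$.

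Let $X(I)_n \subset V^{\otimes n}$ be the span of the tensors
\[\sigma\big((\beta f) \otimes y\big) \quad \text{with $0 \leq j \leq n$, \ $f \in I_j^{\sharp}$, \ $\beta \in B^{\otimes j}$, \ $y \in V^{\otimes (n-j)}$, \ $\sigma \in \fS_n$}.\]
This is a tensor system. Let $\overline{\beta}$ be the average of $\beta$ over $\fS_j$. Since $f$ is invariant, we have $\pr(\beta f) = \pr(\overline{\beta} f)$. Hence
\[\pr\big(\sigma((\beta f) \otimes y)\big) = \pr(\overline{\beta} f) \cdot \pr(y) \in I_n.\]
As $X(I)_n$ contains $I_n^{\sharp}$, we conclude that $\pr(X(I)_n) = I_n$. The order-preserving map $I \mapsto X(I)$ is thus injective, and Lemma \ref{lemma:tensors} applies.
\end{proof}

\section{Free Lie algebras}
\label{section:free}

Let $V$ be a vector space, possibly of infinite dimension, and set $F = F(V)$ and $S = \Sym(V)$. Grade $F = \bigoplus_{n \geq 1} F_n$ by bracket length, so $F_1 = V$ and $F' = \bigoplus_{n \geq 2} F_n$. Every linear map $V \rightarrow F$ extends uniquely to a derivation of $F$. In particular, operators on $V$ act on $F$ as derivations of degree $0$.

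We prove a chain condition for graded subspaces of $F$ in \S \ref{section:graded}, relate it to linear presentations in \S \ref{section:leading}, and prove Theorem \ref{theorem:summary} in \S \ref{section:proofs}.

\subsection{Graded subspaces}
\label{section:graded}

Set $M = F'/F''$. The adjoint action of $F$ on $M$ factors through the abelian algebra $F/F' = V$, so $M$ is an $S$-module. Since $F_{n+1} = [V,F_n]$, the map
\begin{equation}
\label{eqn:cover}
S \otimes V \otimes V \longrightarrow M, \qquad s \otimes x \otimes y \mapsto s \cdot [x,y]
\end{equation}
is surjective. It is $S$-linear, preserves degrees, and commutes with all operators on $V$.

For a nonempty sequence $\bv = (v_1,\ldots,v_{\ell})$ of vectors in $V$, let $D_{\bv}$ be the derivation of $F$ with
\[D_{\bv}(x) = [v_1,[v_2,\ldots,[v_{\ell},x]\ldots]] \qquad (x \in V).\]
It has degree $\ell$, so it takes $F$ into $F'$.

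\begin{lemma}
\label{lemma:multiply}
The derivation $D_{\bv}$ acts on $M$ as multiplication by $s = v_1 \cdots v_{\ell} \in S$.
\end{lemma}
\begin{proof}
Write $D = D_{\bv}$, and let $|\cdot|$ denote parity. For $x \in V$ and $z \in F'$ we have $[Dx,z] \in F''$. It follows that $D(x \cdot z) = (-1)^{|s||x|} x \cdot D(z)$ in $M$. Multiplication by $s$ obeys the same rule, so it is enough to compare the two operators on the generators $[x,y]$ with $x,y \in V$. Write $s = s'v$ with $v = v_{\ell}$. Since $S$ is supercommutative, in $M$ we have
\begin{align*}
D[x,y] &= [s' \cdot [v,x],\,y] + (-1)^{|s||x|}\,[x,\,s' \cdot [v,y]] \\
&= s' \cdot \big([[v,x],y] + (-1)^{|v||x|}\,[x,[v,y]]\big) \\
&= s' \cdot [v,[x,y]] = s \cdot [x,y]. \qedhere
\end{align*}
\end{proof}

\begin{proposition}
\label{proposition:graded}
Let $(V,\fg)$ be polynomially Noetherian and let $c \geq 1$. Then the graded subspaces of $F/\gamma_{c+1}(F')$ that are stable under $\fg$ and all the $D_{\bv}$ satisfy the ACC.
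\end{proposition}
\begin{proof}
The finite filtration
\[F \supset \gamma_1(F') \supset \gamma_2(F') \supset \cdots \supset \gamma_{c+1}(F')\]
is graded and stable under all derivations, so it is enough to prove the ACC in each of its factors. The first factor is $V$. A $\fg$-stable subspace of $V$ is the degree $1$ part of the $\fg$-stable ideal that it generates in $S$, so the ACC holds there.

Now let $1 \leq j \leq c$. The iterated bracket induces a surjection $M^{\otimes j} \rightarrow \gamma_j(F')/\gamma_{j+1}(F')$. It commutes with every derivation of $F$, acting on $M^{\otimes j}$ by the Leibniz rule. By Lemma \ref{lemma:multiply}, the derivation $D_{\bv}$ acts on the $S^{\otimes j}$-module $M^{\otimes j}$ as multiplication by $p(v_1 \cdots v_{\ell})$. Combining this with \eqref{eqn:cover}, we get a degree-preserving surjection
\[S^{\otimes j} \otimes V^{\otimes 2j} \longrightarrow \gamma_j(F')/\gamma_{j+1}(F')\]
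that commutes with $\fg$ and intertwines $p(v_1 \cdots v_{\ell})$ with $D_{\bv}$. The products $v_1 \cdots v_{\ell}$ and $1$ span $S$, and $p(1)$ is a scalar. The preimage of a graded subspace stable under $\fg$ and the $D_{\bv}$ is thus stable under $\fg$ and all $p(s)$. Lemma \ref{lemma:invariants} now gives the ACC.
\end{proof}

\subsection{Leading terms}
\label{section:leading}

Filter $F$ by the subspaces $F_{\leq n} = F_1 \oplus \cdots \oplus F_n$. For a subspace $X \subset F$, let $\init(X) \subset F$ be its associated graded subspace. Its degree $n$ part consists of the degree $n$ components of the elements of $X \cap F_{\leq n}$. As we noted in \S \ref{section:basic}, if $X \subset Y$ and $\init(X) = \init(Y)$, then $X = Y$.

\begin{lemma}
\label{lemma:leading}
Let $R$ be the kernel of a linear presentation $\pi\colon F \rightarrow \fn$. The following hold.
\begin{compactitem}
\item[(i)] For all $j \geq 1$, we have $\gamma_j(F') \subset \init(\gamma_j(R))$.
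\item[(ii)] For each $\bv$, there is a derivation $\widetilde{D}_{\bv}$ of $F$ that preserves every $\gamma_j(R)$ and differs from $D_{\bv}$ by a derivation of degree $0$. If $X \subset F$ is stable under $\widetilde{D}_{\bv}$, then $\init(X)$ is stable under $D_{\bv}$.
\end{compactitem}
\end{lemma}
\begin{proof}
Since $\pi(V) = \fn$, there is an even linear map $\tau\colon \fn \rightarrow V$ with $\pi\tau = \mathrm{id}$. For $f \in F_n$ with $n \geq 2$, set
\[\widetilde{f} = f - \tau\pi(f) \in R.\]
This differs from $f$ only in degree $1$.

The ideal $\gamma_j(F')$ is spanned by iterated brackets of elements $f_i \in F_{n_i}$, where $1 \leq i \leq j$ and $n_i \geq 2$. Let $n = \sum n_i$. The same bracket of the $\widetilde{f}_i$ lies in $\gamma_j(R) \cap F_{\leq n}$, and its degree $n$ component is the bracket of the $f_i$. This proves (i).

For (ii), let $\widetilde{D}_{\bv}$ be the derivation taking $x \in V$ to $D_{\bv}(x) - \tau\pi D_{\bv}(x)$. It takes $V$ into the ideal $R$, so it takes all of $F$ into $R$. In particular it preserves $R$, and hence each $\gamma_j(R)$. Its difference from $D_{\bv}$ is induced by an operator on $V$. Since $D_{\bv}$ has degree $\ell \geq 1$, for $x \in F_{\leq n}$ the degree $n+\ell$ component of $\widetilde{D}_{\bv}(x) \in F_{\leq n+\ell}$ is obtained by applying $D_{\bv}$ to the degree $n$ component of $x$. The last assertion follows.
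\end{proof}

\subsection{The two chain conditions}
\label{section:proofs}

\begin{proof}[Proof of Theorem \ref{theorem:summary}(a)]
Here $V$ is finite-dimensional and $\fq = F/[R,R]$. Let $B \subset S$ be the polynomial ring on the even part of $V$. Let $\fg$ be the set of derivations $D_{\bv}$, where $\bv$ runs over nonempty sequences in a fixed basis of that even part.

\begin{step}{1}
The pair $(F/F'',\fg)$ is polynomially Noetherian.
\end{step}

The filtration $0 \subset M \subset F/F''$ is $\fg$-stable, with associated graded space $M \oplus V$. The operator induced by $D_{\bv}$ is zero on $V$, and by Lemma \ref{lemma:multiply} it is multiplication by $v_1 \cdots v_{\ell}$ on $M$. Make $V$ a $B$-module by letting the variables act as zero. The induced operators on $M \oplus V$ are then exactly the multiplications by monomials of positive degree.

The algebra $S$ is the tensor product of $B$ with a finite-dimensional exterior algebra. By \eqref{eqn:cover}, the $B$-module $M \oplus V$ is therefore finitely generated. The step now follows from Proposition \ref{proposition:modules} and Lemma \ref{lemma:filter}(ii), with all $\ell(\delta) = 0$.

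\begin{step}{2}
The pair $(\fq,\Der(\fq))$ is polynomially Noetherian.
\end{step}

Filter $\fq$ by the images of the $F_{\leq n}$, so that $\gr \fq = F/\init([R,R])$. By Lemma \ref{lemma:leading}(ii), each $\widetilde{D}_{\bv}$ induces a derivation of $\fq$. This derivation raises the filtration by at most the length of $\bv$, and it induces $D_{\bv}$ on $\gr \fq$. By Lemma \ref{lemma:leading}(i) with $j=2$, the space $\gr \fq$ is a quotient of $F/F''$. Step 1 and Lemma \ref{lemma:filter}(i) show that $(\gr \fq,\fg)$ is polynomially Noetherian. By Lemma \ref{lemma:filter}(ii), so is $\fq$ with respect to the corresponding derivations $\widetilde{D}_{\bv}$, and hence with respect to all derivations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:summary}(b)]
Now $V$ is the underlying vector space of $\fq$, and $K$ is the kernel of the tautological presentation $\pi\colon F \rightarrow \fq$. Regard $\fg = \Der(\fq)$ as a set of operators on $V$, and thus as a set of degree $0$ derivations of $F$. For $\delta \in \fg$ we have $\pi\delta = \delta\pi$, since both sides obey the Leibniz rule and they agree on $V$. Hence $\fg$ preserves $K$ and $\gamma_{c+1}(K)$.

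Consider an increasing chain of verbal ideals of $F/\gamma_{c+1}(K)$. Their preimages in $F$ form a chain
\[X_1 \subset X_2 \subset \cdots \quad \text{with} \quad X_i = \Sigma_i(F) + \gamma_{c+1}(K).\]
Apply Lemma \ref{lemma:leading} to $\pi$. Since $\Sigma_i(F)$ is stable under all derivations, $X_i$ is stable under $\fg$ and all the $\widetilde{D}_{\bv}$. The graded subspace $\init(X_i)$ is therefore stable under $\fg$ and all the $D_{\bv}$, and it contains $\gamma_{c+1}(F')$. By Proposition \ref{proposition:graded}, the chain $\init(X_i)$ is eventually constant. The same is then true of the chain $X_i$.
\end{proof}

\end{document}
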